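\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}

\title{A short proof that solutions with compact time spectrum\\
to nonlinear Klein--Gordon and Schr\"odinger equations\\
are solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
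\maketitle

\begin{abstract}
We give a short proof of Comech's theorem: for a class of algebraic nonlinearities, an $H^1$-bounded solution of the nonlinear Schr\"odinger or Klein--Gordon equation whose time spectrum is compact has only one frequency. Critical growth is allowed in every dimension. Partial convolutions are replaced by the fact that the Laplacian of a function vanishes almost everywhere on the zero set of that function.
\end{abstract}

\section{Introduction}

This note concerns the equations
\begin{equation}\label{eqns}
\jj\partial_t u=-\Delta u+\alpha(|u|^2)u,
\qquad
-\partial_t^2u=-\Delta u+m^2u+\alpha(|u|^2)u
\end{equation}
for a function $u:\R^n\times\R\to\C$, where $n\ge1$, $m\ge0$, and $\alpha$ is continuous and real-valued. Their simplest localized solutions are the solitary waves $\phi(x)e^{-\jj\omega t}$. One may ask whether a localized solution can carry more than one frequency while its frequencies stay bounded, in the following sense.

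\begin{definition}
Write $\tilde u(x,\omega)=\int_\R e^{\jj\omega t}u(x,t)\,dt$ for the Fourier transform in time of a tempered distribution $u$. Then $u$ has \emph{compact time spectrum} if $\supp\tilde u\subset\R^n\times I$ for some compact interval $I$.
\end{definition}

The main theorem of Comech \cite[Theorem 6]{C19} says that this cannot happen for polynomial and certain algebraic $\alpha$ of at most critical growth. We prove it in Section~\ref{sect-main}, with one of its hypotheses removed; see Theorem~\ref{thm-main}. Section~\ref{sect-t} recalls, with a proof, the classical Titchmarsh theorem in one variable.

\medskip\noindent
{\bf Attraction to solitary waves.\,}
The question comes from Komech's approach to soliton resolution \cite{K03}, in which one shows that limiting trajectories have compact time spectrum and then reduces the spectrum to a point. For a Klein--Gordon field coupled to a polynomial oscillator at $x=0$, this was done in \cite{K03,KK07}. There the spectrum of the nonlinear force is contained in that of $u(0,\cdot)$, and the Titchmarsh theorem then leaves room for one frequency only.

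\medskip\noindent
{\bf Earlier proofs.\,}
For \eqref{eqns}, the evident inclusion is $\supp\Delta\tilde u\subset\supp\tilde u$. It concerns closed supports in $\R^n\times\R$, not spectra at individual points. To use it, \cite{C19} develops a Titchmarsh theorem for partial convolution, phrased through semicontinuous envelopes of the edges of the support (see Remark~\ref{rem-partial}). The argument ends with unique continuation for potentials in $L^{n/2}_\loc$.

Comech later simplified the proof and enlarged the class of nonlinearities \cite{C22}, at the cost of excluding critical growth, such as the quintic equation in $\R^3$ and the cubic one in $\R^4$. That proof first bootstraps the regularity of the time-dependent solution, so that the Titchmarsh theorem applies at each $x$. It then returns to the envelopes.

\medskip\noindent
{\bf The present proof.\,}
The new point is that the inclusion which holds at the oscillator in \cite{KK07} holds for \eqref{eqns} at \emph{almost every} $x$, without any continuity in $x$ (Lemma~\ref{lem-incl}). One comparison of degrees then gives $u=\phi(x)e^{-\jj\nu(x)t}$ (Lemma~\ref{lem-point}), and unique continuation makes $\nu$ constant (Lemma~\ref{lem-const}). The comparison of degrees comes from \cite{KK07} and, for algebraic $\alpha$, from \cite{C19}. The idea of concluding by unique continuation is also from \cite{C19}.

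Partial convolutions, envelopes, and the regularity theory for the time-dependent solution all drop out. Products are formed only at fixed $x$, so their integrability in $x$ plays no role. The elliptic facts that we quote are textbook statements about linear equations, and unique continuation is needed only for locally bounded potentials.

\section{Titchmarsh theorem in one variable}\label{sect-t}

For $h\in\mathscr S'(\R)$, put $\Spec h=\supp\tilde h$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{H}, $\Spec h\subset[a,b]$ if and only if $h$ extends to an entire function such that, for some $C$ and $N$,
\begin{equation}\label{pw}
|h(z)|\le C(1+|z|)^N e^{\max(a\im z,\;b\im z)},\qquad z\in\C.
\end{equation}
Thus the functions with compact spectrum form an algebra $\mathscr A$. For $h\in\mathscr A$, let
\[
\B(h)=\max\Spec h,\qquad \B(0)=-\infty .
\]
Clearly $\B(\bar h)=-\min\Spec h$ for $h\ne0$, and
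\begin{equation}\label{sum}
\B(h+k)\le\max\{\B(h),\B(k)\},
\quad\text{with equality if }\B(h)\ne\B(k).
\end{equation}
On products, too, $\B$ behaves like the degree of a polynomial.

\begin{theorem}[Titchmarsh \cite{T}; see {\cite[Theorem 4.3.3]{H}}]\label{thm-t}
For $h,k\in\mathscr A$, one has $\B(hk)=\B(h)+\B(k)$.
\end{theorem}

For completeness we include a proof. It is a classical Phragm\'en--Lindel\"of argument; cf.\ \cite{A}.

\begin{proof}
Let $\mu_r(s)=\frac{2}{\pi r}\int_0^\pi s(re^{\jj\theta})\sin\theta\,d\theta$. Since $\log|hk|=\log|h|+\log|k|$, it suffices to show that $\mu_r(\log|h|)\to\B(h)$ as $r\to\infty$ for every nonzero $h\in\mathscr A$. By \eqref{pw}, for suitable $N$ and $c$ the subharmonic function
\[
s(z)=\log|h(z)|-\B(h)\im z-N\log|z+\jj|-c
\]
is nonpositive for $\im z\ge0$. As $\mu_r(\im z)=1$ and $\mu_r(N\log|z+\jj|+c)\to0$, we have to show that $\mu_r(s)\to0$.

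Fix $z$ with $\im z>0$. The Poisson kernel of the upper half-disc of radius $r>|z|$ is given on the arc by
\[
\frac{2r(r^2-|z|^2)\,\im z\,\sin\theta}
{\pi\,|re^{\jj\theta}-z|^2\,|re^{\jj\theta}-\bar z|^2},
\qquad 0<\theta<\pi,
\]
which is at least $(\pi r)^{-1}\im z\,\sin\theta$ when $r$ is large. Since $s\le0$, it follows that $s(z)\le\frac12\mu_r(s)\im z$ for large $r$. If $\mu_r(s)\le-2\epsilon<0$ along a sequence $r\to\infty$, then $s(z)\le-\epsilon\im z$ in the whole upper half-plane. Then \eqref{pw} holds with $b=\B(h)-\epsilon$ and some $a<b$, contrary to the definition of $\B(h)$.
\end{proof}

\begin{remark}\label{rem-partial}
When a parameter $x$ enters only measurably, Theorem~\ref{thm-t} can be applied at almost every $x$, but closed supports lose too much information. Let $E\subset\R^n$ and its complement both meet every ball in positive measure. Then $\mathbf 1_E(x)\delta(\omega)$ and $\mathbf 1_{\R^n\setminus E}(x)\delta(\omega)$ both have support $\R^n\times\{0\}$, while their convolution in $\omega$ is zero. So the partial convolution theorem \cite[Theorem 2]{C19}, stated for $\mathscr E'(\R,L^2_\loc(\R^n))$, needs a further hypothesis. We use no form of it.
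\end{remark}

\section{Compact spectrum solutions are solitary waves}\label{sect-main}

We begin with the standard facts about the Laplace operator that will be used. They pass to complex-valued $w$ by taking real and imaginary parts.

\begin{theorem}\label{thm-ell}
Let $w\in L^1_\loc(\R^n)$, and let $V$ be real-valued.
\begin{enumerate}
\item[\rm(a)] If $\Delta w\in L^p_\loc$ with $1<p<\infty$, then $w\in W^{2,p}_\loc$.
\item[\rm(b)] If $w\in W^{2,1}_\loc$, then $\Delta w=0$ almost everywhere on $\{w=0\}$.
\item[\rm(c)] If $n\ge3$, $w\in H^1_\loc$, $V\in L^{n/2}_\loc$, and $\Delta w=Vw$, then $w\in L^q_\loc$ for all $q<\infty$.
\item[\rm(d)] If $w\in H^2_\loc$, $V\in L^\infty_\loc$, $\Delta w=Vw$, and $w$ vanishes on a nonempty open set, then $w=0$.
\end{enumerate}
\end{theorem}

Part (a) is the Calder\'on--Zygmund theorem \cite[Theorem 9.9]{GT} together with Weyl's lemma. Part (b) follows from the fact that $\nabla v=0$ almost everywhere on $\{v=0\}$ for $v\in W^{1,1}_\loc$ \cite[Lemma 7.7]{GT}, applied to $w$ and then to each $\partial_jw$; see also \cite[Section 2]{FL}. Part (c) is the Brezis--Kato lemma \cite{BK}, \cite[Lemma B.3]{S}. Part (d) is classical unique continuation \cite[Theorem XIII.63]{RS}.

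\medskip
The hypotheses on $\alpha\in C([0,\infty),\R)$ are taken from \cite{C19}.

\begin{assumption}\label{ass-growth}
One has $|\alpha(\tau)|\le C(1+\tau^\kappa)$ for all $\tau\ge0$, where $\kappa>0$, and $\kappa\le2/(n-2)$ if $n\ge3$.
\end{assumption}

\begin{assumption}\label{ass-alg}
There are polynomials $M_0,\dots,M_J$, with $J\ge1$ and $M_J\not\equiv0$, such that
\begin{equation}\label{alg}
\sum_{j=0}^JM_j(\tau)\big(\tau\alpha(\tau)\big)^j=0
\quad\text{for all }\tau\ge0,
\qquad
\deg M_0>\max_{1\le j\le J}(\deg M_j+j).
\end{equation}
Here the zero polynomial has degree $-\infty$.
\end{assumption}

For $n\ge3$, \cite{C19} also requires $\deg M_j+(\kappa+1)j\le n/(n-2)$ for $0\le j\le J$, whereas \cite{C22} requires $\kappa<2/(n-2)$. We need neither condition, nor the normalization $\alpha(0)=0$. Thus Theorem~\ref{thm-main} contains the one-frequency theorems of both papers.

\begin{example}
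Suppose that $\alpha^N$ is a nonconstant polynomial $A$ for some $N\in\N$. Then \eqref{alg} holds with $J=N$, $M_0=-\tau^NA$, $M_N=1$, and all other $M_j$ zero. This covers nonconstant polynomials, and also the critical powers $\alpha(\tau)=\pm\tau^{2/(n-2)}$ for every $n\ge3$.
\end{example}

\begin{theorem}\label{thm-main}
Let $n\ge1$ and $m\ge0$, and let $\alpha$ satisfy Assumptions~\ref{ass-growth} and~\ref{ass-alg}. Suppose that $u\in L^\infty(\R,H^1(\R^n))$ solves one of the equations \eqref{eqns} in the sense of distributions, and that $\supp\tilde u\subset\R^n\times I$ for a compact interval $I$. Then there are $\phi\in H^1(\R^n,\C)$ and $\omega_0\in\R$ such that
\[
u(x,t)=\phi(x)e^{-\jj\omega_0t}\qquad\text{almost everywhere.}
\]
\end{theorem}

\begin{proof}
Put $g=\alpha(|u|^2)u$. By Assumption~\ref{ass-growth} and the Sobolev embedding, $g\in L^\infty(\R,L^p_\loc(\R^n))$, where $p=2$ if $n\le2$ and $p=2n/(n+2)\in(1,2)$ if $n\ge3$. By Fubini's theorem, for almost every $x$,
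\begin{equation}\label{weight}
\int_\R\frac{|u(x,t)|+|g(x,t)|}{1+t^2}\,dt<\infty .
\end{equation}
We consider only such $x$. Then $u(x,\cdot)$ and $g(x,\cdot)$ are tempered distributions, and for $\chi\in C_c^\infty(\R)$ we set
\[
u_\chi(x)=\frac1{2\pi}\big\langle\widetilde{u(x,\cdot)},\chi\big\rangle
=\frac1{2\pi}\int_\R u(x,t)\tilde\chi(t)\,dt ,
\]
and likewise $g_\chi(x)$. Since $\tilde\chi$ is a Schwartz function, $u_\chi\in H^1$ and $g_\chi\in L^p_\loc$. Integrating the equation against $\tilde\chi(t)$ gives
\begin{equation}\label{elliptic}
\Delta u_\chi=g_\chi-u_{\lambda\chi},
\end{equation}
where $\lambda(\omega)=\omega$ for the Schr\"odinger equation and $\lambda(\omega)=\omega^2-m^2$ for the Klein--Gordon equation.

\begin{lemma}\label{lem-incl}
For almost every $x$, one has $\Spec g(x,\cdot)\subset\Spec u(x,\cdot)\subset I$.
\end{lemma}

\begin{proof}
Fix $\chi$. The right-hand side of \eqref{elliptic} is in $L^p_\loc$. By Theorem~\ref{thm-ell}(a),(b), for almost every $x$,
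\begin{equation}\label{imp1}
u_\chi(x)=0\quad\Longrightarrow\quad g_\chi(x)=u_{\lambda\chi}(x).
\end{equation}
By the hypothesis on $\supp\tilde u$, also for almost every $x$,
\begin{equation}\label{imp2}
\supp\chi\cap I=\emptyset\quad\Longrightarrow\quad u_\chi(x)=0 .
\end{equation}
For each compact interval $K$ with rational endpoints, choose a countable set $X_K$ that is dense in the space of test functions supported in $K$. For $x$ outside a single null set, \eqref{imp1} and \eqref{imp2} hold for all $\chi\in\bigcup_KX_K$. Fix such an $x$.

Suppose that $K$ misses $\Spec u(x,\cdot)$. For $\chi\in X_K$ we then have $u_\chi(x)=u_{\lambda\chi}(x)=0$, so $g_\chi(x)=0$ by \eqref{imp1}. By density, the interior of $K$ misses $\Spec g(x,\cdot)$. This proves the first inclusion. The second follows from \eqref{imp2} in the same way.
\end{proof}

\begin{lemma}\label{lem-point}
For almost every $x$, there are $\phi(x)\in\C$ and $\nu(x)\in I$ such that $u(x,t)=\phi(x)e^{-\jj\nu(x)t}$ for almost every $t$.
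\end{lemma}

\begin{proof}
Fix $x$ as in Lemma~\ref{lem-incl}. Then $h=u(x,\cdot)$ and $k=g(x,\cdot)$ agree almost everywhere with elements of $\mathscr A$, and $\B(k)\le\B(h)$. If $h=0$, take $\phi(x)=0$ and $\nu(x)=\min I$. Otherwise let $\ell=\max\Spec h-\min\Spec h$. By Theorem~\ref{thm-t},
\[
\B(|h|^2)=\B(\bar h)+\B(h)=\ell,
\qquad
\B(\bar hk)=\B(\bar h)+\B(k)\le\ell .
\]
Since $\bar hk=|h|^2\alpha(|h|^2)$, the identity in \eqref{alg} gives
\[
M_0(|h|^2)=-\sum_{j=1}^JM_j(|h|^2)\,(\bar hk)^j .
\]
Suppose that $\ell>0$. Then $\B(M(|h|^2))=\ell\deg M$ for every polynomial $M$, by Theorem~\ref{thm-t} and \eqref{sum}. Applying $\B$ to both sides, we get
\[
\ell\deg M_0\le\ell\max_{1\le j\le J}(\deg M_j+j),
\]
contrary to \eqref{alg}. Hence $\Spec h$ is a single point $\nu(x)\in I$, and $h(t)$ is $e^{-\jj\nu(x)t}$ times a polynomial in $t$. By \eqref{weight}, this polynomial is a constant.
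\end{proof}

\begin{lemma}\label{lem-const}
There is $\omega_0\in I$ such that $\nu=\omega_0$ almost everywhere on $\{\phi\ne0\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-point}, $u_\chi=\chi(\nu)\phi$ and $g_\chi=\alpha(|\phi|^2)u_\chi$. Taking $\chi=1$ on $I$ shows that $\phi$ is one of the functions $u_\chi$, so $\phi\in H^1$. Taking $\chi(\omega)=\omega$ on $I$ shows that $\nu$ is measurable. Now \eqref{elliptic} says that all the $u_\chi$, including $\phi$, solve one linear equation:
\begin{equation}\label{linear}
\Delta u_\chi=Vu_\chi,
\qquad
V=\alpha(|\phi|^2)-\lambda(\nu),
\qquad
|V|\le C(1+|\phi|^{2\kappa}).
\end{equation}
We have $\phi\in L^q_\loc$ for all $q<\infty$. For $n\le2$ this is the Sobolev embedding. For $n\ge3$ it is Theorem~\ref{thm-ell}(c), because $\kappa n\le2n/(n-2)$ gives $V\in L^{n/2}_\loc$. Therefore $Vu_\chi=\chi(\nu)V\phi\in L^q_\loc$ for all $q<\infty$. By Theorem~\ref{thm-ell}(a), each $u_\chi$ lies in $W^{2,q}_\loc$ for all $q<\infty$, and so may be taken continuous. In particular $\phi$, and with it $V$, is locally bounded.

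If the lemma fails, the essential range of $\nu$ on $\{\phi\ne0\}$ contains two points $\omega_1\ne\omega_2$. Choose $\chi_1,\chi_2$ with disjoint supports and with $\chi_j=1$ near $\omega_j$. Then $u_{\chi_1}$ and $u_{\chi_2}$ are nonzero continuous solutions of \eqref{linear} whose product is zero. So $u_{\chi_2}$ vanishes on the nonempty open set $\{u_{\chi_1}\ne0\}$, which contradicts Theorem~\ref{thm-ell}(d).
\end{proof}

Lemmas~\ref{lem-point} and~\ref{lem-const} give $u(x,t)=\phi(x)e^{-\jj\omega_0t}$ almost everywhere, and we have seen that $\phi\in H^1$. Theorem~\ref{thm-main} is proved.
\end{proof}

\end{document}
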